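\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}

\newcommand\bR{{\bf R}}
\newcommand\SI{{\bf S}}
\newcommand\dev{{\rm dev}}
\newcommand\clo{{\rm Cl}}
\newcommand\ra{\rightarrow}
\newcommand\eps{\epsilon}
\newcommand\ip[2]{\langle #1,#2\rangle}

\begin{document}

\title[Compact spacetimes of constant curvature]
{Compact spacetimes of constant curvature and projective
structures with Fuchsian holonomy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53C50, 57M50; Secondary 53A20, 83C75}
\keywords{spacetime, topology change, Cauchy horizon, developing map,
real projective structure, orbifold}

\begin{abstract}
Mess proved that a compact flat or anti-de Sitter spacetime of dimension
three with nonempty spacelike boundary is a product. We prove this in
every dimension $n\geq 3$, with no causality assumption. We show that
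the same holds for de Sitter spacetimes, except for one explicit family
of ball bundles over the circle. This implies that a closed real
projective orbifold of dimension $n\geq 3$ with holonomy in
${\rm PO}(1,n)$ is hyperbolic unless its holonomy group is virtually
cyclic. Hence the exotic real projective surfaces with Fuchsian holonomy
have no analogues in higher dimensions.
\end{abstract}

\maketitle

\section{Introduction}

A {\em spacetime} is a connected, time-oriented Lorentzian manifold.
If a compact spacetime $M$ has spacelike boundary, then $\partial M$
splits into a past part $\partial_-M$ and a future part $\partial_+M$.
We call $M$ {\em globally hyperbolic} if every inextendible causal curve
runs from $\partial_-M$ to $\partial_+M$. In this case the flow of a
timelike vector field identifies $M$ with $\partial_-M\times[0,1]$.
In general the two parts need not be diffeomorphic, and one speaks of
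{\em topology change}. We study whether this can happen when the
curvature is constant. After scaling, the curvature is $0$, $1$ or $-1$,
and $M$ is called flat, de Sitter or anti-de Sitter accordingly.

For example, the half-space $\{(\tau,x):\tau>0,\ x\in\bR^{n-1}\}$ with
the metric
\begin{equation}\label{eqn:half}
\tau^{-2}(-d\tau^2+|dx|^2)
\end{equation}
has curvature $1$. For $\mu>1$ and $A\in{\rm O}(n-1)$, the map
$\gamma(\tau,x)=(\mu\tau,\mu Ax)$ is an isometry. Let $\phi$ be a smooth
positive function on $\bR^{n-1}-\{0\}$ with $|d\phi|<1$ and
$\phi(\mu Ax)=\mu\phi(x)$, such as $|x|/2$, and put $\phi(0)=0$. Then
\[
M(\gamma,\phi)=\{(\tau,x):\tau>0,\ \tau\geq\phi(x)\}/\langle\gamma\rangle
\]
is a ball bundle over the circle with connected spacelike boundary.
The $\tau$-axis projects to a closed timelike curve. Up to the direction
of time, these are compact parts of the ``self-creating universe'' of
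Gott and Li \cite{GL}, with a rotation $A$ allowed. We show that there
are no other exceptions.

\begin{thm}\label{thm:main}
Let $M$ be a compact spacetime of dimension $n\geq3$ and constant
curvature $\kappa\in\{-1,0,1\}$, with nonempty spacelike boundary. Then
one of the following holds.
\begin{itemize}
\item[{\rm (i)}] $M$ is globally hyperbolic.
\item[{\rm (ii)}] $\kappa=1$ and $M$ is isometric to some
$M(\gamma,\phi)$.
\end{itemize}
In particular, if $\kappa\leq0$ or if $\partial M$ is disconnected, then
$M$ is diffeomorphic to $\partial_-M\times[0,1]$ and contains no closed
causal curve.
\end{thm}

For $n=3$, the flat and anti-de Sitter cases are theorems of Mess
\cite{Mess} (see also \cite{Notes}), and the de Sitter case was treated
by Scannell \cite{Sca}. (Since $M(\gamma,\phi)$ exists for $n=3$ too, a
product theorem in positive curvature has to exclude it.) We know of no
earlier answer for $n\geq4$. The classifications of Scannell \cite{Sca},
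Barbot \cite{Bar} and Bonsante \cite{Bon} hold in all dimensions, but
they concern spacetimes already known to be globally hyperbolic.
Geroch \cite{Ger} excludes topology change by assuming that there are no
closed timelike curves. Tipler \cite{Tip} instead assumes an energy
condition together with a genericity condition on the curvature along
null geodesics, and the latter fails in constant curvature.

Theorem \ref{thm:main} has an application to real projective structures.
The projective sphere $\SI^n$ is the space of rays in $\bR^{1,n}$. The
null rays divide it into two balls, each a copy of hyperbolic space, and
a copy of de Sitter space. The developing map of a real projective
$n$-orbifold lifts to $\SI^n$, and we always use such a lift.

\begin{thm}\label{thm:proj}
Let $O$ be a closed connected real projective orbifold of dimension
$n\geq3$ whose holonomy group lies in ${\rm PO}(1,n)$. Then the
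developing map is a diffeomorphism onto one of the two hyperbolic balls,
onto $\SI^n$, or onto the complement of a point in an open hemisphere.
In the last two cases the holonomy group is finite or virtually infinite
cyclic, respectively.
\end{thm}

The holonomy homomorphism is not assumed to be injective or to have
discrete image.

\begin{cor}\label{cor:unique}
Let $O$ be a closed hyperbolic orbifold of dimension at least three.
Every real projective structure on $O$ with the same holonomy
homomorphism as the hyperbolic structure is isomorphic to it, by a
diffeomorphism inducing the identity on $\pi_1(O)$.
\end{cor}

In dimension two, by contrast, grafting gives infinitely many real
projective structures with a given Fuchsian holonomy. They were
classified by Goldman \cite{Gol}, whose method of cutting along the
inverse image of the invariant conic we follow.

In Section two, we fix coordinates on the model spaces and attach
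collars to $M$. If $M$ is not globally hyperbolic, then a boundary
component has a Cauchy horizon. We quote a theorem of Minguzzi
\cite{Min}, closely related to work of Hawking \cite{Haw} and Larsson
\cite{Lar}, by which this horizon is compact and totally geodesic.

In Section three, we determine the developing map and the holonomy of
the horizon. In particular there is a Killing field near it. Such fields
are known to exist near compact vacuum horizons under extra hypotheses
on the generators (Moncrief and Isenberg \cite{MI}, Petersen and
R\'acz \cite{PR}). Here no such hypothesis is available, and we argue
directly.

In Section four, we prove Theorem \ref{thm:main}. The main tool is an
extension lemma for local isometries. It is a local form of the
degenerating ellipsoid argument by which Carri\`ere \cite{Car} and
Klingler \cite{Kli} proved that closed Lorentzian manifolds of constant
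curvature are complete. The steps are as follows.
\begin{itemize}
\item[(I)] Beyond the horizon, the model spacetime is foliated by closed
timelike hypersurfaces. We continue the isometry from the model into $M$
across all of them.
\item[(II)] If $\kappa\leq0$, we show that the resulting map is a
diffeomorphism from a noncompact manifold to a compact one, which is
absurd.
\item[(III)] If $\kappa=1$, the hypersurfaces shrink to an axis. We
extend the map over the axis and identify $M$ with $M(\gamma,\phi)$.
\end{itemize}

In Section five, we prove Theorem \ref{thm:proj} and Corollary
\ref{cor:unique}.

\section{Spacetimes of constant curvature}

Throughout, $n\geq3$. For causality theory we refer to Chapter 14 of
O'Neill \cite{ON}. We often use that two local isometries from a
connected manifold coincide if they agree on a nonempty open set.

Let $W$ be Euclidean $\bR^{n-2}$ if $\kappa=0$, Euclidean $\bR^{n-1}$ if
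$\kappa=1$, and $\bR^{1,n-2}$ if $\kappa=-1$. Give $\bR^2\times W$ the
coordinates $(u,v,z)$ and the quadratic form $-uv+\ip zz$. The model
space $X$ is $\bR^2\times W$ if $\kappa=0$, and the quadric
$-uv+\ip zz=\kappa$ otherwise. Radial projection embeds the quadrics as
open subsets of the projective sphere. So $X$ is always covered by
{\em affine charts}, in which geodesics are straight segments.

Let $F$ be $W$, the unit sphere of $W$, or one sheet of $\ip zz=-1$,
for $\kappa=0,1,-1$ respectively. Then
\[
\Pi=\{(u,0,z):u\in\bR,\ z\in F\}
\]
is a totally geodesic null hypersurface of $X$. Any connected totally
geodesic null hypersurface can be moved into $\Pi$ by an isometry
preserving time orientation. We orient time so that $e=\partial_u$ is
future-directed on $\Pi$. Since $v=-2\ip\cdot e$, the past side of $\Pi$
is the side where $v<0$. If $\kappa\geq0$, both $u$ and $v$ increase
along every future-directed timelike curve of $X$.

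A function on $F$ is called {\em affine} if it is an affine function on
$W$ when $\kappa=0$, or the restriction of a linear function when
$\kappa\neq0$. We use the same word for its lift to the universal cover
$\tilde F$, which differs from $F$ only if $\kappa=1$ and $n=3$. Each
$1$-jet at a point of $\tilde F$ belongs to exactly one affine function.
An isometry preserving $\Pi$ and the time orientation multiplies $e$ by
some $\lambda>0$ and $v$ by $\lambda^{-1}$. It acts on $\Pi$ by
\begin{equation}\label{eqn:stab}
(u,z)\mapsto(\lambda u+a(z),Az),
\end{equation}
where $a$ is affine and $A$ is an isometry of $F$. Every affine $a$
occurs with $\lambda=1$ and $A={\rm id}$, as one sees from the maps
\[
(u,v,z)\mapsto(u+2\ip bz+\ip bb v,\ v,\ z+vb),\qquad b\in W,
\]
and, for $\kappa=0$, the translations along $e$.

Now let $M$ be as in Theorem \ref{thm:main}. Its developing map is a
section of a flat $X$-bundle, transverse to the flat foliation. Extend
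the section over an exterior collar. Transversality persists near $M$,
so $M$ lies in a spacetime
\[
M^+=M\cup(\partial M\times[0,\delta))
\]
of curvature $\kappa$ (compare \cite{CEG}). We extend the collar inward
to $\partial M\times(-\delta,\delta)$, and take $\delta$ so small that
the levels of the collar coordinate $t$ are spacelike. Then $t$ is
strictly monotone along causal curves in the collar. A future-directed
causal curve can enter $M$ only through $\partial_-M$, and it can leave
only through $\partial_+M$, after which it does not return. Hence each
component of $\partial M$ is acausal in $M^+$.

\begin{lem}\label{lem:inside}
A closed immersed hypersurface of $M^+$ that is nowhere spacelike lies
in the interior of $M$.
\end{lem}
\begin{proof}
Otherwise $t$ attains a nonnegative maximum on it, and there it is
tangent to a spacelike level of $t$.
\end{proof}

Reversing time if necessary, we choose a component $\Sigma$ of
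$\partial_-M$. Let $\Omega$ be its domain of dependence in $M^+$, that
is, the set of points through which every inextendible causal curve
meets $\Sigma$. It is open and has $\Sigma$ as a Cauchy hypersurface.
In particular, no future- or past-inextendible causal curve stays in a
compact subset of $\Omega$. Since $\Omega$ contains the collar of
$\Sigma$, its frontier $H$ is the future Cauchy horizon of $\Sigma$.
The set $H$ is achronal. From each of its points there starts a
past-inextendible null geodesic in $H$, called a {\em generator}, and
every past-inextendible timelike curve from $H$ meets $\Sigma$.

If $H$ is empty, then $\Omega=M^+$. Every inextendible causal curve then
crosses $\Sigma$ and later leaves the compact set $M$, so case (i) of
Theorem \ref{thm:main} holds. {\em Until the end of Section four we
assume that $H$ is not empty.}

A future Cauchy horizon is {\em compactly generated} if there is a
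compact set which every generator, followed to the past, enters and
never leaves.

\begin{thm}[Minguzzi \cite{Min}; see also Larsson \cite{Lar}]
\label{thm:horizon}
Suppose that a smooth spacetime satisfies ${\rm Ric}(\xi,\xi)\geq0$ for
all null vectors $\xi$. If the future Cauchy horizon of an acausal
edgeless hypersurface is compactly generated, then its components are
compact, smooth, totally geodesic null hypersurfaces without boundary.
\end{thm}

Fix a future-directed unit timelike vector field $T$ on $M^+$.

\begin{prop}\label{prop:horizon}
$H$ is a closed, connected, totally geodesic null hypersurface in the
interior of $M$. The flow of $T$ identifies $\clo(\Omega)\cap M$ with
$\Sigma\times[0,1]$, whose ends are $\Sigma$ and $H$. Moreover,
$\clo(\Omega)\cap\partial M=\Sigma$, and $N=M^+-\Omega$ is a connected
manifold with boundary $H$.
\end{prop}
\begin{proof}
The collar of $\Sigma$ lies in $\Omega$. The collar of any other
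component of $\partial_-M$ is disjoint from the causal future of
$\Sigma$. So $H$ misses all these collars, and each generator, followed
to the past, enters $M$ and stays there. As ${\rm Ric}$ vanishes on null
vectors, Theorem \ref{thm:horizon} applies. By Lemma \ref{lem:inside},
$H$ lies in the interior of $M$.

Following $T$ to the past gives a local diffeomorphism $H\ra\Sigma$,
which is injective since $H$ is achronal. Each component of $H$ has open
and closed image. So $H$ is connected and the map is a diffeomorphism.
A flow line from $\Sigma$ thus crosses $H$ exactly once, and leaves
$\Omega$ there. It cannot cross $\partial_+M$ earlier, for it would not
return to $M$. This gives the assertions on $\clo(\Omega)$. Finally,
every component of $N$ meets $H$ because $M^+$ is connected.
\end{proof}

\section{Compact horizons and their holonomy}

Let $U$ be the union of $\Omega$ with a thin open collar of $H$, and let
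$\Lambda=\pi_1(U)=\pi_1(H)$. We write $\tilde H$, $\tilde\Omega$ and
$\tilde\Sigma$ for the inverse images in the universal cover $\tilde U$.
Choose a developing map $\dev:\tilde U\ra X$ that preserves time
orientation and sends $\tilde H$ into $\Pi$. We regard $u,v,z$ as
functions on $\tilde U$. The holonomy preserves $\Pi$.

Let $\theta$ be the restriction of $-\ip T\cdot$ to $H$. Adding
$\theta^2$ to the degenerate induced metric gives a Riemannian metric on
$H$. Its lift is complete and makes $z:\tilde H\ra F$ a Riemannian
submersion. A Riemannian submersion from a complete manifold to a
connected one is a fiber bundle (Hermann \cite{Her}). So the lift
$\zeta:\tilde H\ra\tilde F$ of $z$ is onto and has connected fibers. On
each fiber $u$ is strictly monotone. Hence $(u,\zeta)$ identifies
$\tilde H$ with an open set
\[
\{(u,\zeta)\in\bR\times\tilde F: f_-(\zeta)<u<f_+(\zeta)\},
\qquad -\infty\leq f_-<f_+\leq\infty.
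\]
The group $\Lambda$ acts on it freely, properly and cocompactly by lifts
of maps of the form (\ref{eqn:stab}).

\begin{lem}\label{lem:incomplete}
$\tilde H$ is not all of $\bR\times\tilde F$.
\end{lem}
\begin{proof}
Suppose that it is, and fix $\zeta_0\in\tilde F$.

First let $\kappa=1$. By cocompactness, there are $\gamma_k\in\Lambda$
moving the points $(k,\zeta_0)$, $k=1,2,\dots$, into one compact set.
Infinitely many $\gamma_k$ are distinct, and all of them move $\zeta_0$
by at most some distance $R$ in $\tilde F$. Write
$\gamma_k(0,\zeta)=(a_k(\zeta),A_k\zeta)$. The function $a_k$ comes from
a linear function on a sphere, so it has a zero within distance $\pi$ of
$\zeta_0$. Thus the compact set
$Z=\{(0,\zeta):d(\zeta,\zeta_0)\leq R+\pi\}$ meets every $\gamma_kZ$.
This contradicts properness.

Now let $\kappa\leq0$, and put $p_s=(s,\zeta_0)\in\tilde H$ for
$s\geq0$. Take $q\in\tilde\Omega$ slightly before $p_0$ on its flow line
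of $T$. Then $v(q)<0$, and each $p_s$ is in the chronological future of
$q$. So are the points $p\in\tilde\Omega$ close to $p_s$. A timelike
curve from $q$ to such a $p$ stays in $\tilde\Omega$, since it could
cross $\tilde H$ only outward. As $\tilde\Sigma$ is a Cauchy
hypersurface of $\tilde\Omega$, the points $q$ and $p$ are joined by a
timelike geodesic in $\tilde\Omega$.

If $\kappa=-1$, two points of a timelike geodesic of $X$ have inner
product in $[-1,1]$. Letting $p\ra p_s$, we find that
\[
\ip{\dev(q)}{\dev(p_s)}=\ip{\dev(q)}{\dev(p_0)}-s\,v(q)/2
\]
lies in $[-1,1]$ for all $s\geq0$. This is impossible.

If $\kappa=0$, then as $p\ra p_s$ the squared length of the geodesic
tends to
\[
(s-u(q))\,|v(q)|-|\zeta_0-z(q)|^2,
\]
which is unbounded in $s$. So the Lorentzian distance from
$\tilde\Sigma$ to $p$ can be made arbitrarily large. This distance is
realized by a geodesic leaving some $y\in\tilde\Sigma$ along the future
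unit normal $\nu_y$. Between $\tilde\Sigma$ and $\tilde H$ we have
$v<0$, because $v$ increases along the flow lines of $T$ and they end on
$\tilde H$. As $v$ is affine along the geodesic, its length is less than
$|v(y)|/dv(\nu_y)$. This ratio is a continuous $\Lambda$-invariant
function on $\tilde\Sigma$, and hence is bounded. We again have a
contradiction.
\end{proof}

\begin{lem}\label{lem:affine}
If $f_+$ is finite at one point, then it is an affine function on
$\tilde F$. The same holds for $f_-$.
\end{lem}
\begin{proof}
For $x\in\tilde H$, let $a_x$ be the affine function whose graph passes
through $x$ and is tangent there to $\ker\theta$. The map
\[
j:\tilde H\times\tilde F\ra\bR\times\tilde F,\qquad
j(x,\eta)=(a_x(\eta),\eta),
\]
is smooth and $\Lambda$-equivariant, and $j(x,\zeta(x))=x$. Let $\psi_s$
be the flow of the null vector field on $\tilde H$ on which $\theta$
equals $1$. It is complete since $H$ is compact. Put
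\[
m(x,\eta)=
\frac{\frac{d}{ds}a_{\psi_s(x)}(\eta)}{\frac{d}{ds}u(\psi_s(x))}
\bigg|_{s=0}.
\]
An element of $\Lambda$ multiplies the numerator and the denominator by
the same $\lambda$. So $m$ is invariant, and $m(x,\zeta(x))=1$. By
cocompactness there is $r>0$ such that, whenever
$d(\eta,\zeta(x))<r$, the point $j(x,\eta)$ lies in $\tilde H$ within
distance $1$ of $x$, and $1/2\leq m(x,\eta)\leq2$.

Suppose that $f_+(\zeta(x))$ is finite. Then $u(\psi_s(x))$ increases to
this value as $s\ra\infty$. By the bounds on $m$, the functions
$a_{\psi_s(x)}$ increase to a finite limit $a_\infty$ on the ball of
radius $r$ about $\zeta(x)$. The limit is affine, since the affine
functions form a finite-dimensional space. The point $\psi_s(x)$ leaves
every compact subset of $\tilde H$. For $\eta$ in the ball, so does
$j(\psi_s(x),\eta)$, since the metric of $\tilde H$ is complete. This
point moves upward in the interval over $\eta$, so
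$a_\infty(\eta)=f_+(\eta)$.

Thus $f_+$ is affine on the $r$-ball about any point where it is finite.
Since $\tilde F$ is connected and an affine function is determined by a
$1$-jet, $f_+$ is affine. For $f_-$, let $s\ra-\infty$.
\end{proof}

Let $J=\{w\in\bR:1-\kappa w>0\}$, and define a local diffeomorphism
\[
\Phi:(-\infty,0)\times\tilde F\times J\ra X,\qquad
\Phi(u,\zeta,w)=\bigl(u,\,-w/u,\,\sqrt{1-\kappa w}\;\bar\zeta\,\bigr),
\]
where $\bar\zeta$ is the image of $\zeta$ in $F$. It is a covering of
its image, and $w=-uv$. The Killing field $K=u\partial_u-v\partial_v$ of
$X$ preserves $w$ and satisfies
\begin{equation}\label{eqn:K}
\ip KK=-w.
\end{equation}

\begin{prop}\label{prop:model}
The developing map can be chosen so that
$\tilde H=(-\infty,0)\times\tilde F$ and the holonomy consists of maps
\begin{equation}\label{eqn:hol}
(u,v,z)\mapsto(\lambda u,\lambda^{-1}v,Az).
\end{equation}
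The metric and the field $K$, pulled back by $\Phi$, descend to
$H\times J$. For some $\eps>0$ there is an isometric embedding
$\iota:H\times(-\eps,\eps)\ra M$ that is the identity on $H\times\{0\}$
and takes the side $w\geq0$ into $N$.
\end{prop}
\begin{proof}
By Lemmas \ref{lem:incomplete} and \ref{lem:affine}, one of $f_\pm$ is
affine. Composing $\dev$ with an isometry, we may take it to be zero.
The holonomy then preserves $\{u=v=0\}$ and the direction of $e$, so it
has the form (\ref{eqn:hol}). Hence $K$ and $w=-uv$ descend to $U$. The
field $K$ is tangent to the compact manifold $H$, so it is complete
there. It follows that $\tilde H$ is $\{u<0\}$ or $\{u>0\}$.

Along $H$ we have $dw=-u\,dv\neq0$. So a neighborhood of $H$ is foliated
by compact levels of $w$, each invariant under $K$. If $u>0$ on
$\tilde H$, then the levels on the past side have $w>0$. By
(\ref{eqn:K}), the orbits of $K$ on them are inextendible timelike
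curves in compact subsets of $\Omega$, which is impossible. So
$\tilde H=\{u<0\}$.

The map $\Phi$ is equivariant for the action of $\Lambda$ on
$\tilde H\times J$ that is trivial on $J$. This gives the second
assertion. Over a thin collar of $H$ we have $u<0$ and $w\in J$, so
$\dev$ lifts through $\Phi$ to an equivariant map that is the identity
on $\tilde H$. The induced local isometry from the collar to $H\times J$
is injective near $H$, and we let $\iota$ be its inverse.
\end{proof}

\section{The proof of Theorem \ref{thm:main}}

By a {\em round ball} we mean an open Euclidean ball in an affine chart
whose closure lies in $X$.

\begin{lem}\label{lem:extend}
Let $B$ be a round ball and $f:B\ra M^+$ a local isometry with image in
$M$. Let $p\in\partial B$, and suppose that $T_p\partial B$ is timelike.
Then there is a local isometry from a neighborhood $V$ of $p$ to $M^+$
that agrees with $f$ on $V\cap B$.
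\end{lem}
\begin{proof}
The formula $|\xi|_T^2=\ip\xi\xi+2\ip\xi T^2$ defines a Riemannian
metric on $M^+$. Since $M$ is compact, there is $r>0$ with the following
property. If $y\in M$ and $\xi\in T_yM^+$ has $|\xi|_T\leq r$, then the
geodesic $\exp_y(s\xi)$ exists in $M^+$ for $0\leq s\leq1$, and the
parallel transport of $T(y)$ along it has $|\cdot|_T$-norm at most $2$.
We pull $T$ back to $B$, and write $\|\cdot\|$ for the Euclidean norm of
the chart.

Choose $p_k\in B$ tending to $p$ so that the hyperplanes $T(p_k)^\perp$
converge to a hyperplane $L$ of $T_pX$. The metric is positive
semidefinite on $L$, so $L\neq T_p\partial B$. Hence there is a short
vector $\xi\in L$ with $\ip\xi\xi<r^2$ and $\exp_p(s\xi)\in B$ for
$0<s\leq1$. Choose $\xi_k\in T(p_k)^\perp$ tending to $\xi$. For large
$k$ we have
\[
|\xi_k|_T^2=\ip{\xi_k}{\xi_k}<r^2,
\]
and the segment from $p_k$ to $q_k=\exp_{p_k}(\xi_k)$ lies in $B$ by
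convexity. Applying $f$, we see that the parallel transport of $T(p_k)$
to $q_k$ has $|\cdot|_T$-norm at most $2$. The points $q_k$ converge to
$\exp_p(\xi)$, which is inside $B$. So the transported vectors are
bounded for $\|\cdot\|$. The segments converge in $X$, and so do their
parallel transports. Therefore $\|T(p_k)\|$ is bounded.

Consequently there is $C$ with $|\cdot|_T\leq C\|\cdot\|$ at every
$p_k$. Let $V$ be a round ball centered at $p$, so small that
$\|\exp_x^{-1}(y)\|<r/C$ for all $x,y\in V$. For one $k$ with
$p_k\in V$, the map
\[
\exp_{f(p_k)}\circ\, df\circ\exp_{p_k}^{-1}:V\ra M^+
\]
is then defined. It is a local isometry because both sides have the same
constant curvature. It equals $f$ on the convex set $V\cap B$.
\end{proof}

We begin with step (I).

\begin{prop}\label{prop:continue}
The map $\iota$ extends to a local isometry
$H\times(-\eps,\sup J)\ra M^+$. The image of the part $w>0$ lies in the
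interior of $M$ and is disjoint from $\clo(\Omega)$.
\end{prop}
\begin{proof}
Extensions are unique, so there is a largest $b\leq\sup J$ such that
$\iota$ extends to $H\times(-\eps,b)$. For $w>0$, the level
$H\times\{w\}$ is timelike by (\ref{eqn:K}). By Lemma \ref{lem:inside},
$\iota$ takes $H\times(0,b)$ into the interior of $M$.

Suppose that $b<\sup J$, and let $p\in H\times\{b\}$. Identify a
neighborhood of $p$ with an open subset of $X$. The side $w<b$ contains
a small round ball tangent to the level at $p$. Lemma \ref{lem:extend}
gives a local isometry on a neighborhood $V_p\times(b-c,b+c)$ of $p$,
where $V_p\subset H$ is connected. It agrees with $\iota$ on an open
subset of $V_p\times(b-c,b)$, and hence on all of it. Cover $H$ by
finitely many $V_p$ and use a common $c$. Every component of an overlap
meets the side $w<b$, so these local isometries agree on overlaps. They
extend $\iota$ beyond $b$, a contradiction.

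The orbit of $K$ through a point with $w>0$ lies in a compact level, on
which $K$ has no zero. Its image is an inextendible timelike curve in
the interior of $M$. This curve misses $\Sigma$, so it misses $\Omega$.
Since $\iota$ is an open map, the image of $\{w>0\}$ misses
$\clo(\Omega)$ as well.
\end{proof}

Next we carry out step (II). Suppose that $\kappa\leq0$, so that
$\sup J=\infty$, and put $E=H\times[0,\infty)$. Then $\iota:E\ra N$ is a
local diffeomorphism of manifolds with boundary. The inverse image of
$H$ is $\partial E$, which is mapped bijectively.

Let $c:[0,1]\ra N$ be a path, and let $\tilde c:[0,1)\ra E$ be a lift of
its restriction. Lifting $\tilde c$ to $\tilde H\times J$ and applying
$\Phi$, we obtain a development of $c$ in $X$. This development extends
continuously to $[0,1]$, since $c$ does. So $w=-uv$ is bounded along
$\tilde c$. Thus $\tilde c$ stays in a compact subset of $E$, and
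therefore extends to $[0,1]$. This shows that $\iota$ has the path
lifting property, so it is a covering of the connected manifold $N$. It
has one sheet over $H$, and hence is a diffeomorphism. But $N=\iota(E)$
is closed in $M^+$ and contained in $M$, so it is compact, whereas $E$
is not. We conclude that $\kappa=1$.

We turn to step (III). Now $\sup J=1$. Let
\[
P=\{(u,v,z)\in X:u<0,\ w>-\eps\},\qquad \ell=P\cap\{z=0\}.
\]
The axis $\ell$ is a timelike geodesic, on which $w=1$. The map $\Phi$
is a universal covering $\tilde H\times(-\eps,1)\ra P-\ell$, and is a
diffeomorphism unless $n=3$. Let $\tilde\iota$ be the lift of $\iota$ to
$\tilde H\times(-\eps,1)$.

Given $p\in\ell$, choose a small round ball tangent at $p$ to a
hyperplane containing $\ell$. This hyperplane is timelike, and the ball
misses $\ell$. Apply Lemma \ref{lem:extend} to $\tilde\iota$ on a lift
of the ball. We obtain a local isometry $f$ on a small round ball $V$
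centered at $p$. The set $\Phi^{-1}(V-\ell)$ is connected; for $n=3$
this holds because $V-\ell$ carries $\pi_1(P-\ell)$. So
$\tilde\iota=f\circ\Phi$ on all of this set. It follows that
$\tilde\iota$ is invariant under the deck group of $\Phi$, and that the
induced map extends over $\ell$ to a local isometry
\[
\bar\iota:P\ra M^+ .
\]
It is invariant under the holonomy group $\Gamma$ of $H$, and it
identifies $(P\cap\{v=0\})/\Gamma$ with $H$. By continuity and openness,
it still takes $\{w>0\}$ into the interior of $M$, away from
$\clo(\Omega)$.

Since $\bar\iota$ is locally injective, $\Gamma$ acts freely on $P$ with
discrete orbits. So it is a discrete subgroup of the group
$\bR_{>0}\times{\rm O}(n-1)$ of maps (\ref{eqn:hol}). An element with
$\lambda=1$ fixes $\ell$ and must be trivial. Thus $\lambda$ embeds
$\Gamma$ as a discrete subgroup of $\bR_{>0}$. Since $H$ is compact,
$\Gamma$ is infinite cyclic.

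The substitution
\[
u=-1/\tau,\qquad v=\tau-|x|^2/\tau,\qquad z=x/\tau
\]
identifies $X\cap\{u<0\}$ with the half-space (\ref{eqn:half}). A
generator of $\Gamma$ becomes $\gamma(\tau,x)=(\mu\tau,\mu Ax)$ with
$\mu>1$. Let $Q$ be the quotient of the half-space by $\Gamma$. Its
subset
\[
E=\{v\geq0\}/\Gamma=\{\tau\geq|x|\}/\Gamma
\]
is compact. So the map $E\ra N$ induced by $\bar\iota$ is a covering. It
has one sheet over $H$, and hence is a diffeomorphism. By Proposition
\ref{prop:horizon}, $\partial M=\Sigma$, and $M$ is the union of $N$
with the collar $\Sigma\times[0,1]$.

It remains to embed this collar. Since $M$ retracts by deformation onto
$N$, the developing map of $N$ extends equivariantly to the universal
cover of $M$. As $u$ and $v$ increase along $T$, the collar develops
into $\{u<0,\ v\leq0\}$. We obtain a local isometry $\sigma:M\ra Q$
taking the collar into $\{\tau\leq|x|\}/\Gamma$. On the collar, compose
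$\sigma$ with the projection $(\tau,x)\mapsto x$ to
$(\bR^{n-1}-\{0\})/\Gamma$. The result is a diffeomorphism on $H$, and
hence a homotopy equivalence on $\Sigma$. It is also a local
diffeomorphism on $\Sigma$, because $\Sigma$ is spacelike. So it is a
diffeomorphism on $\Sigma$. Thus $\sigma$ embeds $\Sigma$ as the graph
of a function $\phi$ as in the introduction.

The set $\sigma(M)$ meets the connected region $\{\tau<\phi(x)\}/\Gamma$
in an open and closed subset. Being compact, it does not contain this
region, and so is disjoint from it. As $\sigma$ is open on the interior
of $M$, it takes the interior off the graph. Hence
$\sigma:M\ra M(\gamma,\phi)$ is a covering with one sheet over the
boundary, and so is an isometry. This proves Theorem \ref{thm:main}.
\qed

\section{The proof of Theorem \ref{thm:proj}}

By a theorem of Thurston, an orbifold with a geometric structure has a
manifold as its universal cover and has an equivariant developing map
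(see Choi \cite[Theorem 2]{Choi}). The local groups inject into the
holonomy group, which is finitely generated and linear. By Selberg's
lemma, $O$ therefore has a finite cover $M$ that is a manifold. The
lifted developing map $\dev:\tilde M\ra\SI^n$ has holonomy in
${\rm O}(1,n)$. After a further double cover, the holonomy preserves
time orientation.

Using a partition of unity, choose an equivariant lift
$y:\tilde M\ra\bR^{1,n}-\{0\}$ of $\dev$. Then $\rho=\ip yy$ is a
function on $M$ with $0$ as a regular value. Let $Y=\rho^{-1}(0)$. On
$M-Y$, the map $y/\sqrt{|\rho|}$ induces the metric
\begin{equation}\label{eqn:metric}
g=\frac1{|\rho|}\Bigl(\ip{dy}{dy}-\frac{d\rho^2}{4\rho}\Bigr),
\end{equation}
which is hyperbolic where $\rho<0$ and de Sitter where $\rho>0$. The
form $\ip{dy}{dy}$ is positive definite on $TY$. So, for a Riemannian
norm $\|\cdot\|$ on $M$, there are $c_1,c_2>0$ with
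\[
\ip{dy(\xi)}{dy(\xi)}\geq c_1\|\xi\|^2-c_2\,d\rho(\xi)^2
\]
near $Y$. With (\ref{eqn:metric}), this has three consequences.
\begin{itemize}
\item[(a)] The hyperbolic metric on $\{\rho<0\}$ is complete. So $\dev$
takes each component of its inverse image diffeomorphically onto one of
the two balls.
\item[(b)] For small $\eps>0$, the level $\{\rho=\eps\}$ is spacelike.
\item[(c)] Near $Y$, causal vectors satisfy
$\|\xi\|\leq c_3|d\rho(\xi)|/\sqrt\rho$. So a causal curve along which
$\rho\ra0$ converges to a point of $Y$.
\end{itemize}
Note also that if $\dev$ is injective on a component of
$\{\rho\neq0\}$ in $\tilde M$, then it is injective on the closure.
Indeed, two boundary points with the same image would have
half-neighborhoods with overlapping images.

If $\rho$ is nowhere positive, then $Y$ is empty and (a) finishes the
proof. Otherwise, let $C$ be a component of $\{\rho>0\}$, and let
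$\hat C$ be a component of its inverse image in $\tilde M$. There is no
closed de Sitter manifold of dimension $n\geq3$: it would be complete by
Klingler \cite{Kli}, while only finite groups of isometries act properly
discontinuously on de Sitter space by Calabi and Markus \cite{CM}. So
$C\neq M$. By (b), Theorem \ref{thm:main} applies to
$C_\eps=C\cap\{\rho\geq\eps\}$ for small $\eps$. The number of boundary
components decides which case occurs, so the case does not depend on
$\eps$.

Suppose that the $C_\eps$ are globally hyperbolic. By (c), an
inextendible timelike geodesic of $C$ converges to $Y$ at both ends. Its
development then converges to null rays, so the geodesic is complete.
The chronological future $I^+(q)$ of a point $q$ of de Sitter space $X$
is the diffeomorphic image of the open future cone under $\exp_q$. By
completeness, each point of $\hat C$ over $q$ determines a section of
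$\dev$ over $I^+(q)$. Lifting geodesics backward, we see that each point
of $\hat C$ over $I^+(q)$ lies on exactly one of these sections. So
$\dev:\hat C\ra X$ is a covering, and is a diffeomorphism since $X$ is
simply connected. Every null ray is an endpoint of a timelike geodesic.
Hence $\partial\hat C$ maps onto the two spheres of null rays.

Suppose instead that the $C_\eps$ are as in case (ii). Then $\dev$ is
injective on $\hat C$. Normalize it as in Section four for one value of
$\eps$. The rest of $C$ lies in the past of $\partial C_\eps$, so $u<0$
on $\hat C$. The stabilizer of $\hat C$ is infinite cyclic, and its
holonomy is generated by a map $\gamma$ of the form (\ref{eqn:hol}) with
$\lambda\neq1$. Since it acts freely and $\dev$ is injective on
$\clo(\hat C)$, the image of $\clo(\hat C)$ contains no fixed point of
$\gamma$. In particular, it omits the two null rays with $u=0$ and the
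ray $o$ through $(-1,0,0)$. So it lies in
\[
Z=\{[p]\in\SI^n:u(p)<0,\ \ip pp\geq0\}-\{o\}.
\]
The hemisphere $u<0$ has affine coordinates $(v/|u|,z/|u|)$ centered at
$o$, in which $\gamma$ is the linear map
$(\lambda^{-2},\lambda^{-1}A)$. Hence $Z/\langle\gamma\rangle$ is a
compact connected manifold with boundary. The induced local
diffeomorphism $\clo(C)\ra Z/\langle\gamma\rangle$ preserves boundaries,
so it is onto. Thus $\dev$ takes $\clo(\hat C)$ diffeomorphically onto
$Z$. The boundary of $Z$ is a sphere of null rays with two points
removed, which is connected since $n\geq3$.

In both cases, each component of $\partial\hat C$ has dense image in a
sphere of null rays. By (a) and injectivity on closures, the component
of $\{\rho<0\}$ on its other side is a ball with no other boundary
component. The union of $\clo(\hat C)$ with these one or two balls is
therefore open and closed, and equals $\tilde M$. In the first case,
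$\dev$ is a diffeomorphism onto $\SI^n$, and $\pi_1(M)$ is finite. In
the second, it is a diffeomorphism onto $\{u<0\}-\{o\}$, and $\pi_1(M)$
stabilizes $\hat C$ and so is infinite cyclic. This proves Theorem
\ref{thm:proj}.
\qed

\begin{proof}[Proof of Corollary \ref{cor:unique}]
The holonomy group is a cocompact lattice, so it is not virtually
cyclic. By Theorem \ref{thm:proj}, the developing map $\dev$ of the
given structure, viewed in $\bR{\rm P}^n$, is a diffeomorphism onto
hyperbolic space. So is the developing map $\dev_0$ of the hyperbolic
structure. The map $\dev_0^{-1}\circ\dev$ commutes with $\pi_1(O)$ and
induces the required isomorphism.
\end{proof}

\end{document}
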